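\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\,d}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}

\begin{document}

\title{Linearity of the volume does not characterize sausages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Linear Brunn-Minkowski inequality; sausage; inradius; Steiner polynomial; Bonnesen inequality; mixed volume}
\subjclass[2020]{52A39; 52A40; 52A20}

\begin{abstract}
A sausage is the Minkowski sum of a ball and a segment. It has been conjectured that sausages are the only convex bodies whose volume varies linearly along the Minkowski interpolation with their inscribed ball. We disprove this conjecture in every dimension $n\geq3$. Arbitrarily close to any sausage with a nondegenerate segment, we find origin-symmetric polytopes and smooth bodies with the same inradius and the same quermassintegrals. The ball may be replaced by any smooth gauge body of positive curvature. We also determine, up to scale, all configurations that the roots of a Steiner polynomial can form around the negative of the inradius. In the positive direction, we prove the conjecture for bodies of revolution when $n\geq4$. For $n=3$ it fails in this class as well.
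\end{abstract}

\maketitle

\section{Introduction}

By the Brunn-Minkowski theorem, the $n$-th root of the volume is concave under Minkowski combinations of convex bodies in $\R^n$. Bonnesen showed that the volume itself is concave if the two bodies have projections of equal volume onto some hyperplane; see \cite{BF,Schneider}, and \cite{BS,HCYN} for equality cases and refinements. This linear form of the inequality leads to a basic question: for which pairs of bodies is the volume exactly linear?

Let $\mathcal K^n$ be the set of compact convex subsets of $\R^n$ with interior points, and let $B^n$ be the Euclidean unit ball. For $K,E\in\mathcal K^n$, the \textit{volume function} and the \textit{Steiner polynomial} of $K$ relative to the gauge body $E$ are
\[
 \lambda\longmapsto|(1-\lambda)E+\lambda K|,\quad 0\leq\lambda\leq1,
 \qquad\text{and}\qquad
 t\longmapsto|K+tE|,\quad t\geq0.
\]
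They determine each other. The volume function is linear, meaning a polynomial of degree at most one, if and only if $-1$ is a root of the Steiner polynomial of multiplicity at least $n-1$. The relative inradius is
\[
 r(K;E)=\max\{r\geq0:x+rE\subset K\text{ for some }x\in\R^n\}.
\]
We call $K$ a \textit{sausage} relative to $E$ if $K=E+I$ for a segment $I$, which may be a point. Every sausage has $r(K;E)=1$ and a linear volume function.

In the plane the converse holds. Indeed, Bonnesen's inradius inequality \cite{Bonnesen} states that
\begin{equation}\label{eq:Bonnesen}
 |K|-2rV(K,B^2)+r^2|B^2|\leq0,\qquad r=r(K;B^2),
\end{equation}
with equality only for the sum of a disc and a segment. For $r=1$, the left side of \eqref{eq:Bonnesen} is the coefficient of $\lambda^2$ in the volume function. The following extension to all dimensions was proposed by Hern\'andez Cifre and Saor\'in in terms of the Steiner polynomial; see \cite{SGYN}.

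\begin{conj}\label{conj}
Let $K\in\mathcal K^n$ with $r(K;B^n)=1$. If $\lambda\mapsto|(1-\lambda)B^n+\lambda K|$ is linear, then $K$ is a sausage relative to $B^n$.
\end{conj}

Saor\'in G\'omez and Yepes Nicol\'as \cite{SGYN} studied this problem in detail. They confirmed the conjecture under additional hypotheses, for instance when $K$ and $B^n$ have projections of equal volume onto a hyperplane. They also showed that, for $n\geq3$, the analogous statement fails for suitably chosen gauge bodies other than the ball. To our knowledge, Conjecture~\ref{conj} itself has remained open for every $n\geq3$.

We show that it is false in all these dimensions. A body is of class $C^\infty_+$ if its boundary is smooth and has positive Gauss curvature.

\begin{thm}\label{thm-main}
Let $n\geq3$, let $E\in\mathcal K^n$ be of class $C^\infty_+$, and let $S=E+I$, where $I$ is a segment of positive length. Every Hausdorff neighborhood of $S$ contains a polytope $K$, and also a body $K$ of class $C^\infty_+$, such that
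\begin{equation}\label{eq:twin}
 r(K;E)=1
 \qquad\text{and}\qquad
 |K+tE|=|S+tE|\quad\text{for all }t\geq0.
\end{equation}
If $E$ and $I$ are origin-symmetric, then $K$ can be chosen origin-symmetric.

These bodies have a linear volume function and are not sausages. In particular, Conjecture~\ref{conj} fails for every $n\geq3$.
\end{thm}

Linearity prescribes one particular position for the roots of the Steiner polynomial. Our second result determines all positions that are compatible with the inradius, up to a dilation about $-1$.

\begin{thm}\label{thm-roots}
Let $n\geq3$ and let $E\in\mathcal K^n$ be of class $C^\infty_+$. Let $z_1,\ldots,z_n\in\mathbb C$ be such that $\prod_i(t+z_i)$ has real coefficients, and set $m=\frac1n\sum_iz_i$. The following are equivalent.
\begin{enumerate}
\item There are $\varepsilon>0$ and $K\in\mathcal K^n$, not a translate of $E$, such that
\begin{equation}\label{eq:roots}
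 r(K;E)=1
 \qquad\text{and}\qquad
 |K+tE|=|E|\prod_{i=1}^n(1+t+\varepsilon z_i)\quad\text{for all }t\geq0.
\end{equation}
\item $m>0$ and $\sum_i(z_i-m)^2>0$.
\item There is $f\in C^\infty(\Sph)$ such that, for all sufficiently small $\varepsilon>0$, the function $h_E+\varepsilon f$ is the support function of a $C^\infty_+$ body $K$ that satisfies \eqref{eq:roots} and is not a translate of $E$.
\end{enumerate}
\end{thm}

\begin{rem}
The two conditions in (2) express the monotonicity of mixed volumes and a single Aleksandrov-Fenchel inequality. For $n=2$ and $E=B^2$, inequality \eqref{eq:Bonnesen} imposes the further condition $z_1z_2\leq0$. Theorem~\ref{thm-roots} shows that no such condition survives when $n\geq3$.

The choice $(z_i)=(1,0,\ldots,0)$ gives counterexamples to Conjecture~\ref{conj} that converge to the ball in $C^\infty$. Distinct positive $z_i$ give bodies whose Steiner polynomial has all its roots to the left of $-r(K;E)$. This violates the inradius bound suggested by a problem of Teissier \cite{Teissier}, for which counterexamples were found earlier by Henk and Hern\'andez Cifre \cite{HHC}. When the inradius is ignored and $E$ is allowed to vary, Steiner polynomials are described in \cite{Shephard,HHCS}.
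\end{rem}

Under rotational symmetry, the answer depends on the dimension.

\begin{thm}\label{thm-revolution}
\begin{enumerate}
\item If $n\geq4$, then Conjecture~\ref{conj} holds for all convex bodies of revolution.
\item If $n=3$, then it fails for some origin-symmetric body of revolution of class $C^\infty_+$.
\end{enumerate}
\end{thm}

The counterexamples are obtained by adding small, rapidly oscillating terms to a support function. Linearity amounts to $n-1$ equations, of degrees $2,\ldots,n$, for the difference $h_K-h_E$. To adjust the equation of degree $j\geq3$, we superpose $j$ waves whose frequency vectors are the vertices of a centered $(j-1)$-simplex. Their resonance changes that equation by any prescribed amount, of either sign, while the equations of lower degree are almost unaffected. A degree argument then produces an exact solution. Adding oscillations at successively higher frequencies is an idea of Nash \cite{Nash}. Oscillating functions are also a standard tool for testing the continuity of Jacobian and Hessian determinants; see \cite{BN,BJ}. The positive part of Theorem~\ref{thm-revolution} rests on a quartic identity, which is available only for $n\geq4$.

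Section~\ref{sec:prelim} fixes notation and recalls the facts on mixed volumes that we need. Section~\ref{sec:waves} constructs the oscillating perturbations. Theorems~\ref{thm-main} and~\ref{thm-roots} are proved in Sections~\ref{sec:main} and~\ref{sec:roots}. Section~\ref{sec:revolution} treats bodies of revolution, and Section~\ref{sec:problems} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed volumes of functions}\,

Our reference for this subsection is \cite{Schneider}, in particular Sections~2.5 and~5.1--5.3. We write $h_K$ for the support function of $K$, $\omega_k$ for the volume of $B^k$, and $\dd u$ for surface measure on $\Sph$. Throughout, $E$ is a fixed body of class $C^\infty_+$. After a translation we may assume that $h_E>0$.

For $f\in C^2(\Sph)$, set
\[
 A[f]=\nabla^2f+f\,\mathrm{Id},
\]
a symmetric form on the tangent space $u^\perp$. A smooth function $h$ is the support function of a $C^\infty_+$ body if and only if $A[h]$ is positive definite everywhere. Hence $h_E+f$ is such a support function whenever $f$ is smooth and small in $C^2$.

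The mixed volume extends to a symmetric multilinear form $V$ on the space $\mathcal D$ of differences of support functions of compact convex sets. This space contains $C^2(\Sph)$, and for $f_1,\ldots,f_n\in C^2(\Sph)$,
\begin{equation}\label{eq:mixed}
 V(f_1,\ldots,f_n)=\frac1n\int_{\Sph}f_1\,D\bigl(A[f_2],\ldots,A[f_n]\bigr)\dd u.
\end{equation}
Here $D$ is the mixed discriminant on $u^\perp$, normalized by $D(M,\ldots,M)=\det M$. An argument repeated $k$ times is followed by $[k]$. If $M$ is positive definite and $\eta_1,\ldots,\eta_k\in u^\perp$, then expanding $\det(M+\sum_it_i\eta_i\otimes\eta_i)$ gives
\begin{equation}\label{eq:rank-one}
 D\bigl(\eta_1\otimes\eta_1,\ldots,\eta_k\otimes\eta_k,M[n-1-k]\bigr)
 =\frac{(n-1-k)!}{(n-1)!}\,\det M\,\det\bigl(\langle M^{-1}\eta_i,\eta_l\rangle\bigr)_{i,l=1}^k.
\end{equation}
This number is positive if the $\eta_i$ are linearly independent, and zero otherwise.

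Let $I=[-\ell v,\ell v]$ with $v\in\Sph$ and $\ell>0$. The projection formula \cite[Theorem~5.3.1]{Schneider} and multilinearity give
\begin{equation}\label{eq:segment}
 V(h_I,f_2,\ldots,f_n)=\frac{2\ell}{n}\,V_{v^\perp}\bigl(f_2|_{v^\perp},\ldots,f_n|_{v^\perp}\bigr),
 \qquad f_i\in\mathcal D,
\end{equation}
where $V_{v^\perp}$ is the mixed volume in $v^\perp$. In particular, the left side is zero if one of $f_2,\ldots,f_n$ vanishes on $\Sph\cap v^\perp$.

\subsection{The equations for linearity}\,

For $f\in\mathcal D$ and $0\leq j\leq n$, define
\[
 Q_j(f)=V\bigl(f[j],h_E[n-j]\bigr).
\]
Thus $Q_j$ is homogeneous of degree $j$, and $Q_0=|E|$. If $K\in\mathcal K^n$ and $f=h_K-h_E$, then
\begin{equation}\label{eq:expansion}
 |(1-\lambda)E+\lambda K|=\sum_{j=0}^n\binom njQ_j(f)\lambda^j,
 \qquad
 |K+tE|=\sum_{j=0}^n\binom njQ_j(f)(1+t)^{n-j}.
\end{equation}
The volume function is therefore linear if and only if
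\begin{equation}\label{eq:linear}
 Q_2(f)=Q_3(f)=\cdots=Q_n(f)=0.
\end{equation}
Each $Q_j(h_K-h_E)$ is a linear combination of mixed volumes of $K$ and $E$, so it is continuous in $K$. By \eqref{eq:mixed} and the positivity of $\det A[h_E]$, we have $Q_1(f)>0$ whenever $f\geq0$ and $f\not\equiv0$.

We control the inradius by the following observation.

\begin{lem}\label{lem-inradius}
Let $h_K=h_E+f$ with $f\geq0$. If $f(u_0)=f(-u_0)=0$ for some $u_0\in\Sph$, then $r(K;E)=1$.
\end{lem}

\begin{proof}
We have $E\subset K$, and the two bodies have the same width in the direction $u_0$.
\end{proof}

\subsection{A topological criterion}\,

Let $P=\prod_{j=1}^k[\alpha_j,\beta_j]$ be a box. We say that a continuous map $\Phi:P\to\R^k$ \textit{crosses zero} if, for each $j$, the component $\Phi_j$ is positive on one of the two faces $\{s_j=\alpha_j\}$ and $\{s_j=\beta_j\}$ and negative on the other. This property is preserved by sufficiently small uniform perturbations, and by multiplying the components by positive constants.

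\begin{thm}[Poincar\'e-Miranda; see \cite{Kulpa}]\label{thm-PM}
If $\Phi:P\to\R^k$ crosses zero, then $\Phi(s)=0$ for some $s\in P$.
\end{thm}

\section{Resonant perturbations}\label{sec:waves}

In this section, $\chi\in C^\infty(\Sph)$ is a fixed even function with $0\leq\chi\leq1$ and $\chi\not\equiv0$. For $N\geq1$ and $s\in\R$, define
\begin{align*}
 w_{2,N,s}(u)&=sN^{-1}\chi(u)\cos(Nu_n),\\
 w_{j,N,s}(u)&=N^{-2+\frac2j}\chi(u)\Bigl(s\cos\bigl(N(u_1+\cdots+u_{j-1})\bigr)+\sum_{k=1}^{j-1}\cos(Nu_k)\Bigr),
 \qquad 3\leq j\leq n.
\end{align*}
These functions are even and smooth, and they tend to zero uniformly as $N\to\infty$.

\begin{lem}\label{lem-waves}
There are constants $\gamma_2<0$ and $\gamma_3,\ldots,\gamma_n\neq0$ with the following property. For $2\leq j\leq n$ and $1\leq i\leq j$,
\begin{equation}\label{eq:wave-limit}
 \lim_{N\to\infty}\bigl(Q_i(f+w_{j,N,s})-Q_i(f)\bigr)=
 \begin{cases}
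 0,&i<j,\\
 \gamma_2s^2,&i=j=2,\\
 \gamma_js,&i=j\geq3.
 \end{cases}
\end{equation}
The convergence is uniform for $s$ in a bounded set and $f$ in a bounded subset of $C^2(\Sph)$.
\end{lem}

\begin{proof}
Write
\[
 w=w_{j,N,s}=N^{-2+\frac2j}\chi\sum_ka_k\cos(N\langle\xi_k,u\rangle).
\]
For $j=2$, there is a single term, with $a_0=s$ and $\xi_0=e_n$. For $j\geq3$, we have $a_0=s$ and $\xi_0=-(e_1+\cdots+e_{j-1})$, while $a_k=1$ and $\xi_k=e_k$ for $1\leq k\leq j-1$. Let $\eta_k(u)$ be the orthogonal projection of $\xi_k$ onto $u^\perp$, which is the spherical gradient of $\langle\xi_k,u\rangle$. Differentiating twice gives
\begin{equation}\label{eq:wave-Hessian}
 A[w]=-N^{\frac2j}\chi\sum_ka_k\cos(N\langle\xi_k,u\rangle)\,\eta_k\otimes\eta_k+O\bigl(N^{-1+\frac2j}\bigr).
\end{equation}

Apply \eqref{eq:mixed} with $w$ in the first position. For $1\leq l\leq i$, we obtain
\[
 V\bigl(w[l],f[i-l],h_E[n-i]\bigr)=O\bigl(N^{-2+\frac{2l}j}\bigr),
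\]
which tends to zero if $l<j$. By the binomial expansion of $Q_i(f+w)$, this proves the case $i<j$. It also reduces the case $i=j$ to the limit of $Q_j(w)$.

By \eqref{eq:mixed} and \eqref{eq:wave-Hessian},
\begin{equation}\label{eq:wave-sum}
 Q_j(w)=\frac{(-1)^{j-1}}n\sum_{k_0,\ldots,k_{j-1}}a_{k_0}\cdots a_{k_{j-1}}
 \int_{\Sph}G_{k_1\ldots k_{j-1}}(u)\prod_{l=0}^{j-1}\cos(N\langle\xi_{k_l},u\rangle)\dd u+O(N^{-1}),
\end{equation}
where
\[
 G_{k_1\ldots k_{j-1}}=\chi^j\,D\bigl(\eta_{k_1}\otimes\eta_{k_1},\ldots,\eta_{k_{j-1}}\otimes\eta_{k_{j-1}},A[h_E][n-j]\bigr).
\]
By \eqref{eq:rank-one}, this function is identically zero if two of its indices coincide. If the indices are distinct, then $\xi_{k_1},\ldots,\xi_{k_{j-1}}$ are linearly independent. Their projections onto $u^\perp$ are independent whenever $u$ lies outside their span. Since $j-1<n$, this holds for almost every $u$. Hence $G_{k_1\ldots k_{j-1}}$ has a positive integral.

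Next, expand the product of cosines as
\[
 \prod_{l=0}^{j-1}\cos(N\langle\xi_{k_l},u\rangle)=2^{-j}\sum_{\sigma\in\{-1,1\}^j}\cos(N\langle\zeta_\sigma,u\rangle),
 \qquad
 \zeta_\sigma=\sum_{l=0}^{j-1}\sigma_l\xi_{k_l}.
\]
If $\zeta_\sigma\neq0$, the image of surface measure under $u\mapsto\langle\zeta_\sigma,u\rangle$ is absolutely continuous. The corresponding integral then tends to zero by the Riemann-Lebesgue lemma. Only the terms with $\zeta_\sigma=0$ contribute to the limit.

For $j=2$, this gives $Q_2(w)\to\gamma_2s^2$ with $\gamma_2=-\frac1{2n}\int G_0\dd u<0$.

Let $j\geq3$, and let $k_1,\ldots,k_{j-1}$ be distinct. If $k_0$ equals one of them, then $\zeta_\sigma$ is a combination of $j-1$ independent vectors in which $j-2\geq1$ coefficients are $\pm1$. Thus $\zeta_\sigma\neq0$. Otherwise $(k_0,\ldots,k_{j-1})$ is a permutation of $(0,\ldots,j-1)$. Up to a factor, the only linear relation among the $\xi_k$ is $\sum_k\xi_k=0$. Hence $\zeta_\sigma=0$ exactly for the two constant choices of $\sigma$. In this case $a_{k_0}\cdots a_{k_{j-1}}=s$, so $Q_j(w)\to\gamma_js$ with
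\[
 \gamma_j=\frac{(-1)^{j-1}2^{1-j}}{n}\sum_{k_1,\ldots,k_{j-1}\text{ distinct}}\int_{\Sph}G_{k_1\ldots k_{j-1}}\dd u\neq0.
\]
The integrals in \eqref{eq:wave-sum} do not depend on $s$ or $f$, and the error terms are uniform on bounded sets. This gives the stated uniformity.
\end{proof}

A perturbation $w_{j,N,s}$ may change $Q_{j+1},\ldots,Q_n$ by large amounts. We therefore treat the equations in increasing order of degree.

\begin{prop}\label{prop-family}
Let $f_0\in C^\infty(\Sph)$ and $\delta>0$. Let $c_1,\ldots,c_n\in\R$ satisfy
\[
 c_1=Q_1(f_0),\qquad c_2<Q_2(f_0).
\]
Then there are a box $P\subset\R^n$ and even functions $b_s\in C^\infty(\Sph)$, depending affinely on $s\in P$, such that $|b_s|\leq\delta\chi$ and the map
\[
 s\longmapsto\bigl(Q_j(f_0+b_s)-c_j\bigr)_{j=1}^n
\]
crosses zero.
\end{prop}

\begin{proof}
We construct inductively boxes $P_j\subset\R^j$ and affine families $b^j_s$, $s\in P_j$, of even smooth functions. They will satisfy $|b^j_s|\leq\frac jn\delta\chi$, and the map $\bigl(Q_i(f_0+b_s^j)-c_i\bigr)_{i\leq j}$ will cross zero on $P_j$.

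Let $P_1=[-T_1,T_1]$ and $b^1_s=s_1\chi$. Then
\[
 Q_1(f_0+b^1_s)-c_1=s_1Q_1(\chi),\qquad Q_1(\chi)>0.
\]
Choose $0<T_1\leq\delta/n$ so small that $Q_2(f_0+b_s^1)>c_2$ on $P_1$.

Let $j\geq2$, suppose that $P_{j-1}$ and $b^{j-1}$ have been constructed, and set
\[
 M_j=\max_{s'\in P_{j-1}}\bigl|Q_j(f_0+b^{j-1}_{s'})-c_j\bigr|.
\]
For $j=2$, choose $T_2>0$ with $|\gamma_2|T_2^2>M_2$, and let $P_2=P_1\times[0,T_2]$. For $j\geq3$, choose $T_j>0$ with $|\gamma_j|T_j>M_j$, and let $P_j=P_{j-1}\times[-T_j,T_j]$. For $s=(s',s_j)\in P_j$, define
\[
 b^j_s=b^{j-1}_{s'}+w_{j,N,s_j}.
\]

The functions $f_0+b^{j-1}_{s'}$ form a bounded subset of $C^2(\Sph)$, so Lemma~\ref{lem-waves} applies. For large $N$, the strict sign conditions on the first $j-1$ components persist. If $j\geq3$, then $Q_j(f_0+b_s^j)-c_j$ has the sign of $\pm\gamma_j$ on the face $s_j=\pm T_j$. If $j=2$, it is negative on the face $s_2=T_2$. On the face $s_2=0$ it is positive, by the choice of $T_1$. Finally, $|w_{j,N,s_j}|\leq\frac1n\delta\chi$ for large $N$. This completes the induction, and we take $P=P_n$ and $b_s=b_s^n$.
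\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec:main}

After a translation, $I=[-\ell v,\ell v]$ with $v\in\Sph$ and $\ell>0$. For $K\in\mathcal K^n$, put
\[
 \Phi(K)=\bigl(Q_j(h_K-h_E)-Q_j(h_I)\bigr)_{j=1}^n.
\]
By \eqref{eq:expansion}, $K$ and $S$ have the same Steiner polynomial if and only if $\Phi(K)=0$. By \eqref{eq:segment}, $Q_j(h_I)=0$ for $j\geq2$.

\subsection{A family of bodies near the sausage}\,

Fix a unit vector $u_0\perp v$, and set
\[
 \psi(u)=1-\langle u,u_0\rangle^2,
 \qquad
 \kappa=V\bigl(h_I,\psi,h_E[n-2]\bigr).
\]
By \eqref{eq:segment}, $\kappa$ is a positive multiple of the integral of $\psi$ against the surface area measure, taken in $v^\perp$, of the projection of $E$ onto $v^\perp$. Since $\dim v^\perp\geq2$, this measure is not concentrated on $\{u_0,-u_0\}$. Therefore
\[
 \kappa>0.
\]
This is the only point in the proof where $n\geq3$ is needed.

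Choose $\chi$ as in Section~\ref{sec:waves}, with support in $\{|\langle u,v\rangle|\geq1/2\}$. Apply Proposition~\ref{prop-family} with
\[
 f_0=0,\qquad\delta=1,\qquad c_1=0,\qquad c_2=-2\kappa,\qquad c_3=\cdots=c_n=0.
\]
For $\varepsilon>0$ and $s\in P$, define
\[
 f_{\varepsilon,s}=h_I+\varepsilon b_s+\varepsilon^2\psi.
\]
For small $\varepsilon$, uniformly in $s$, the function $h_E+\varepsilon b_s+\varepsilon^2\psi$ is a support function. Adding $h_I$ shows that $h_E+f_{\varepsilon,s}$ is the support function of a body $K_{\varepsilon,s}$. This body depends continuously on $s$, and it tends to $S$ uniformly in $s$ as $\varepsilon\to0$.

On the support of $\chi$ we have $h_I\geq\ell/2$, and elsewhere $b_s=0$. Hence $f_{\varepsilon,s}\geq0$ for $\varepsilon\leq\ell/2$. Moreover, $f_{\varepsilon,s}(\pm u_0)=0$. Lemma~\ref{lem-inradius} gives
\begin{equation}\label{eq:family-inradius}
 r(K_{\varepsilon,s};E)=1.
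\end{equation}

Both $h_I$ and $b_s$ vanish on $\Sph\cap v^\perp$. By \eqref{eq:segment}, a mixed volume is zero if it contains $h_I$ twice, or if it contains both $h_I$ and $b_s$. Consequently, for $1\leq j\leq n$,
\[
 Q_j(f_{\varepsilon,s})
 =\varepsilon^jQ_j(b_s+\varepsilon\psi)+j\,\varepsilon^{2j-2}\,V\bigl(h_I,\psi[j-1],h_E[n-j]\bigr).
\]
The last term equals $Q_1(h_I)$ for $j=1$ and $2\kappa\varepsilon^2$ for $j=2$. For $j\geq3$, it is $o(\varepsilon^j)$. Thus
\[
 \lim_{\varepsilon\to0}\varepsilon^{-j}\Phi_j(K_{\varepsilon,s})=Q_j(b_s)-c_j,\qquad1\leq j\leq n,
\]
uniformly on $P$. It follows that $s\mapsto\Phi(K_{\varepsilon,s})$ crosses zero for all sufficiently small $\varepsilon$.

Fix such an $\varepsilon$, small enough that the compact family of bodies $K_s=K_{\varepsilon,s}$ lies in the interior of the given neighborhood of $S$.

\subsection{Polytopes and smooth bodies}\,

We now approximate the whole family. To obtain polytopes, let $U_k=-U_k$ be a finite $1/k$-net of $\Sph$, and set
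\[
 L_{k,s}=\{x\in\R^n:\langle x,u\rangle\leq h_{K_s}(u)\text{ for all }u\in U_k\}.
\]
To obtain bodies of class $C^\infty_+$, set instead
\[
 L_{k,s}=T_kK_s+\tfrac1kB^n.
\]
Here $T_k$ is the regularization operator of \cite[Theorem~3.4.1]{Schneider} at scale $1/k$. It is continuous, commutes with orthogonal maps, and produces bodies with smooth support functions. It converges to the identity uniformly on bounded sets of bodies.

All $K_s$ contain $E$ and lie in a fixed ball. Hence, in both cases, $L_{k,s}$ is continuous in $s$ for large $k$, and $L_{k,s}\to K_s$ uniformly in $s$ as $k\to\infty$. The inradius is continuous on $\mathcal K^n$. By \eqref{eq:family-inradius}, the normalized bodies
\[
 \widetilde L_{k,s}=\frac{L_{k,s}}{r(L_{k,s};E)}
\]
have the same two properties. For large $k$, they lie in the given neighborhood of $S$, and the map $s\mapsto\Phi(\widetilde L_{k,s})$ crosses zero. Theorem~\ref{thm-PM} gives a parameter $s$ for which $K=\widetilde L_{k,s}$ satisfies \eqref{eq:twin}.

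The functions $f_{\varepsilon,s}$ are even, and both approximations preserve origin symmetry. Thus $K$ is origin-symmetric if $E$ is.

By \eqref{eq:expansion}, $K$ has the same linear volume function as $S$. A polytope is not a sausage, because its summands are polytopes and $E$ is not. A strictly convex sausage is a translate of $E$, whereas $|K|=|S|>|E|$. Hence $K$ is not a sausage in either case. \qed

\section{Proof of Theorem~\ref{thm-roots}}\label{sec:roots}

Let $\sigma_j$ be the $j$-th elementary symmetric function of $z_1,\ldots,z_n$, and set
\[
 c_j=\binom nj^{-1}|E|\,\sigma_j,\qquad1\leq j\leq n.
\]
By \eqref{eq:expansion}, the polynomial identity in \eqref{eq:roots} is equivalent to
\begin{equation}\label{eq:roots-Q}
 Q_j(h_K-h_E)=\varepsilon^jc_j,\qquad1\leq j\leq n.
\end{equation}
Since $\sum_i(z_i-m)^2=\frac{n-1}n\sigma_1^2-2\sigma_2$, condition (2) is equivalent to
\begin{equation}\label{eq:c-conditions}
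 c_1>0,\qquad c_1^2>|E|\,c_2.
\end{equation}
Clearly (3) implies (1).

\subsection{Necessity}\,

Assume (1). After a translation, $E\subset K$. Then $f=h_K-h_E$ is nonnegative and not identically zero, so $Q_1(f)>0$. By multilinearity,
\[
 Q_1(f)^2-|E|\,Q_2(f)=V\bigl(K,E[n-1]\bigr)^2-|E|\,V\bigl(K[2],E[n-2]\bigr).
\]
The right side is nonnegative by the Aleksandrov-Fenchel inequality. Since $E$ is smooth, it vanishes only if $K$ is homothetic to $E$; see \cite[Theorem~7.6.8]{Schneider}. This is excluded, because $r(K;E)=1$ and $K$ is not a translate of $E$. Together with \eqref{eq:roots-Q}, this proves \eqref{eq:c-conditions}.

\subsection{Sufficiency}\,

Assume \eqref{eq:c-conditions}, and fix $u_0\in\Sph$. Points have zero capacity in dimension $n-1\geq2$. Hence there are even smooth functions $0\leq\theta_k\leq1$, vanishing near $\pm u_0$, such that $\theta_k\to1$ in $W^{1,2}(\Sph)$. For $n=3$, one uses a logarithmic cutoff.

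By \eqref{eq:mixed}, $Q_2(f)=\int f\,\mathcal Lf\dd u$ for a second-order differential operator $\mathcal L$ with smooth coefficients. One integration by parts shows that $Q_2$ is continuous in the $W^{1,2}$ norm, and so is $Q_1$. The functions
\[
 f_k=\frac{c_1}{Q_1(\theta_kh_E)}\,\theta_kh_E
\]
therefore satisfy
\[
 Q_1(f_k)=c_1,
 \qquad
 \lim_{k\to\infty}Q_2(f_k)=\frac{c_1^2}{|E|}>c_2.
\]
Fix $k$ with $Q_2(f_k)>c_2$.

Choose $\chi$ as in Section~\ref{sec:waves}, with support in the symmetric open set $\{\theta_k>0\}$. Let $\delta>0$ be the minimum of $f_k$ on the support of $\chi$. Proposition~\ref{prop-family} and Theorem~\ref{thm-PM} give a smooth function $f=f_k+b_s$ such that
\[
 f\geq0,\qquad f(\pm u_0)=0,\qquad Q_j(f)=c_j\quad(1\leq j\leq n).
\]
For small $\varepsilon>0$, the function $h_E+\varepsilon f$ is the support function of a $C^\infty_+$ body $K$. Lemma~\ref{lem-inradius} gives $r(K;E)=1$, and homogeneity gives \eqref{eq:roots-Q}. Since $c_1>0$, the body $K$ is not a translate of $E$. This proves (3). \qed

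\section{Bodies of revolution}\label{sec:revolution}

In this section, $E=B^n$ and the axis of revolution is $\R e_n$. For a zonal function $f(u)=\psi(u_n)$, we write
\begin{equation}\label{eq:zonal-notation}
 a=\psi(0),\qquad
 p(z)=\psi(z)-z\psi'(z),\qquad
 \dd\mu(z)=\frac{(1-z^2)^{\frac{n-1}2}}{z^2}\dd z,\qquad -1<z<1.
\end{equation}

\subsection{An integral formula}\,

The next lemma expresses every $Q_j$ through the single function $p$. Closely related computations for the area measures of bodies of revolution go back to Firey \cite{Firey}.

\begin{lem}\label{lem-zonal}
If $f\in C^\infty(\Sph)$ is zonal, then
\begin{equation}\label{eq:zonal}
 Q_j(f)=\omega_na^j-\frac{\omega_{n-1}}n\int_{-1}^1\bigl(p^j-a^j\bigr)\dd\mu,\qquad0\leq j\leq n.
\end{equation}
\end{lem}

\begin{proof}
Since $p'=-z\psi''$, we have $p-a=O(z^2)$ at the origin. Moreover, $p$ is bounded, being an eigenvalue of $A[f]$. Thus the integrals converge.

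Suppose first that $f$ is the support function of a $C^\infty_+$ body. The boundary point with outer normal $u$ is $pu+\psi'e_n$, where $p$ and $\psi'$ are evaluated at $z=u_n$. Its distance from the axis is $\sqrt{1-z^2}\,p$. Its height is $zp+\psi'$, whose derivative in $z$ is $p+(1-z^2)\psi''$. With $w=(1-z^2)^{(n-1)/2}$, the volume of the body is therefore
\[
 Q_n(f)=\omega_{n-1}\int_{-1}^1w\,p^{n-1}\bigl(p+(1-z^2)\psi''\bigr)\dd z.
\]
We have
\[
 np^{n-1}\psi''=-\frac{(p^n-a^n)'}{z},
 \qquad
 \Bigl(\frac{(1-z^2)w}{z}\Bigr)'=-w\bigl(n+z^{-2}\bigr).
\]
Integrate by parts on $(-1,0)$ and on $(0,1)$. All boundary terms vanish, and we obtain
\[
 \int_{-1}^1(1-z^2)w\,p^{n-1}\psi''\dd z
 =-\int_{-1}^1w\,(p^n-a^n)\dd z-\frac1n\int_{-1}^1(p^n-a^n)\dd\mu.
\]
Since $\omega_{n-1}\int_{-1}^1w\dd z=\omega_n$, this proves \eqref{eq:zonal} for $j=n$.

For general $f$, apply this case to $f+t$ with $t$ large. This replaces $p$ by $p+t$ and $a$ by $a+t$. Comparing the coefficients of $t^{n-j}$ gives \eqref{eq:zonal}.
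\end{proof}

\subsection{The case \texorpdfstring{$n\geq4$}{n >= 4}}\,

Let $K\in\mathcal K^n$ be an arbitrary body of revolution, and write $h_K(u)=1+\psi(u_n)$. The function $\psi$ is continuous on $[-1,1]$ and locally Lipschitz on $(-1,1)$. Hence $p$ is defined almost everywhere by \eqref{eq:zonal-notation}.

\begin{prop}\label{prop-quartic}
If $n\geq4$ and $f=h_K-1$, then
\begin{equation}\label{eq:quartic}
 Q_4(f)-2aQ_3(f)+a^2Q_2(f)=-\frac{\omega_{n-1}}n\int_{-1}^1p^2(p-a)^2\dd\mu.
\end{equation}
\end{prop}

\begin{proof}
For smooth $f$, this follows from Lemma~\ref{lem-zonal}, since the polynomial $x^2(x-a)^2$ vanishes at $x=a$.

In general, approximate $K$ by the bodies $T_kK$ of Section~\ref{sec:main}. They are bodies of revolution with smooth support functions, and they lie in a fixed ball $RB^n$. Denote their data by $\psi_k,a_k,p_k$. The left side of \eqref{eq:quartic} converges by continuity. The support functions are convex on $\R^n$, so their gradients converge wherever $h_K$ is differentiable. Hence $p_k\to p$ almost everywhere.

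The functions $\psi_k$ are uniformly Lipschitz on $[-1/2,1/2]$, which gives $|p_k-a_k|\leq C|z|$ there. Moreover, $\sqrt{1-z^2}\,(1+p_k)$ is the distance of a point of $T_kK$ from the axis, so it lies in $[0,R]$. Consequently,
\[
 p_k^2(p_k-a_k)^2\,\frac{(1-z^2)^{\frac{n-1}2}}{z^2}\leq C(1-z^2)^{\frac{n-5}2},\qquad0<|z|<1.
\]
This bound is integrable for $n\geq4$, and dominated convergence proves \eqref{eq:quartic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-revolution}(1)]
Let $K$ be a body of revolution with $r(K;B^n)=1$ and a linear volume function. Its projection onto $e_n^\perp$ is a ball of radius $1+a$, so $a\geq0$. By \eqref{eq:linear} and \eqref{eq:quartic}, we have $p\in\{0,a\}$ almost everywhere.

For $z\neq0$, set $q(z)=(\psi(z)-a)/z$. Then
\[
 q'(z)=\frac{a-p(z)}{z^2}\geq0
\]
almost everywhere. Thus $q$ is nondecreasing on $[-1,0)$ and on $(0,1]$. Its one-sided limits $\alpha=q(0-)$ and $\beta=q(0+)$ are the one-sided derivatives at $y=0$ of the convex function $y\mapsto h_K(e_1+ye_n)$. Hence $\alpha\leq\beta$, and it follows that
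\[
 \psi(z)\geq a+\beta z,\qquad-1\leq z\leq1.
\]
This means that $K\supset(1+a)B^n+\beta e_n$. Since the inradius is one, we conclude that $a=0$.

Then $p=0$ almost everywhere, so $q$ is constant on each side of the origin. Therefore $\psi(z)=\max\{\alpha z,\beta z\}$, that is, $K=B^n+[\alpha e_n,\beta e_n]$.
\end{proof}

\subsection{The case \texorpdfstring{$n=3$}{n = 3}}\,

In dimension three, only $Q_2$ and $Q_3$ have to vanish. The perturbation $w_{2,N,s}$ is zonal if $\chi$ is, but $w_{3,N,s}$ is not. We replace the latter by a narrow, asymmetric bump.

\begin{proof}[Proof of Theorem~\ref{thm-revolution}(2)]
Let $f_0(u)=1-u_3^2$. Then $a=1$ and $p=1+z^2$, and \eqref{eq:zonal} gives
\[
 Q_2(f_0)=\frac{16\pi}{45}>0.
\]
Choose $\chi$ as in Section~\ref{sec:waves}, zonal and supported in $\{|u_3|\leq3/4\}$. On this set, $f_0\geq7/16$. By Lemma~\ref{lem-waves}, there are $T_2$ and $N$ such that the zonal functions
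\[
 f_s=f_0+w_{2,N,s},\qquad0\leq s\leq T_2,
\]
satisfy $|f_s-f_0|\leq1/8$ and $Q_2(f_{T_2})<0$.

Choose $\varphi\in C_c^\infty(\R)$ with $\int(\varphi')^3=1$. A suitable multiple of a smoothed asymmetric tent function will do. For $\tau\in\R$ and small $\delta>0$, define
\[
 g_{\delta,\tau}(u)=\tau\,\delta^{\frac23}\,\varphi\Bigl(\frac{|u_3|-1/2}{\delta}\Bigr).
\]
Adding $g_{\delta,\tau}$ to $f_s$ leaves $a$ unchanged. It changes $p$ by
\[
 \widetilde p(z)=-\tau\,\delta^{-\frac13}\,|z|\,\varphi'\Bigl(\frac{|z|-1/2}{\delta}\Bigr)+O\bigl(\delta^{\frac23}\bigr),
\]
a function supported within distance $O(\delta)$ of $\pm1/2$. As $\delta\to0$,
\[
 \int|\widetilde p|\dd\mu\to0,\qquad
 \int\widetilde p^{\,2}\dd\mu\to0,\qquad
 \int\widetilde p^{\,3}\dd\mu\to-\frac34\tau^3.
\]
The functions $p$ associated with the $f_s$ are uniformly bounded. Hence \eqref{eq:zonal} yields
\[
 Q_2(f_s+g_{\delta,\tau})\to Q_2(f_s),
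 \qquad
 Q_3(f_s+g_{\delta,\tau})\to Q_3(f_s)+\frac\pi4\tau^3,
\]
uniformly for $s\in[0,T_2]$ and bounded $\tau$.

Choose $T_3$ with $\frac\pi4T_3^3>\max_s|Q_3(f_s)|$. For small $\delta$, the map
\[
 (s,\tau)\longmapsto\bigl(Q_2(f_s+g_{\delta,\tau}),\,Q_3(f_s+g_{\delta,\tau})\bigr)
\]
crosses zero on $[0,T_2]\times[-T_3,T_3]$. We may also assume that $g_{\delta,\tau}$ is supported in $\{|u_3|\leq3/4\}$ and bounded by $1/8$.

Theorem~\ref{thm-PM} now gives an even, smooth, zonal function $f\geq0$ with
\[
 f\not\equiv0,\qquad f(\pm e_3)=0,\qquad Q_2(f)=Q_3(f)=0.
\]
For small $\varepsilon>0$, the function $1+\varepsilon f$ is the support function of an origin-symmetric $C^\infty_+$ body of revolution $K$. It has inradius one by Lemma~\ref{lem-inradius} and a linear volume function by \eqref{eq:linear}. Since $K$ is strictly convex and properly contains $B^3$, it is not a sausage.
\end{proof}

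\section{Further problems}\label{sec:problems}

Theorem~\ref{thm-main} settles the question for all gauge bodies of class $C^\infty_+$. The proof uses the positive curvature of $E$ to keep the perturbed bodies convex, so it does not apply to polytopal gauges.

\begin{prob}
Let $n\geq3$. Is there a gauge body $E\in\mathcal K^n$ such that $r(K;E)=1$ and linearity of the volume function force $K$ to be a sausage? What happens when $E$ is a simplex?
\end{prob}

Theorem~\ref{thm-roots} describes the possible root configurations only up to the scale parameter $\varepsilon$. For $(z_i)=(1,0,\ldots,0)$, sausages realize every $\varepsilon>0$. For most other configurations, the Aleksandrov-Fenchel inequalities bound $\varepsilon$ from above.

\begin{prob}
For $E=B^n$ and given $z_1,\ldots,z_n$, determine the set of all $\varepsilon>0$ for which \eqref{eq:roots} has a solution.
\end{prob}

Finally, the polytopes in Theorem~\ref{thm-main} come from an approximation argument and may have very many facets.

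\begin{prob}
What is the least number of facets of a polytope in $\R^n$ that violates Conjecture~\ref{conj}?
\end{prob}

\end{document}
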